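\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\spc}{\mathrm{spin}^c}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Conf}{Conf}

\title{$\nu$-invariants and rational slice surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raoux showed that the $\tau$-invariants of a knot in a rational homology sphere bound the genus of surfaces in a negative definite 4-manifold with a sharp $\spc$-structure. We prove a stronger inequality, in terms of $\nu$-invariants. It holds in any 4-manifold with a nontrivial cobordism map, and for surfaces whose boundary is any closed braid around the knot. We then show that Floer simple knots in $L$-spaces minimize the rational slice genus in their homology classes, and that a positive braid knot of genus $g\geq 1$ has rational slice genus $(g-1)/2$. These results answer two questions of Hedden and Raoux.
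\end{abstract}

\maketitle

\section{Introduction}

Ozsv\'ath and Szab\'o's invariant $\tau(K)$ bounds the genus of the surfaces that a knot $K\subset S^3$ can bound in a negative definite 4-manifold \cite{OS-4ball}. Raoux extended it to invariants $\tau_\fs(Y,K)$ of a knot in a rational homology sphere $Y$. Her main theorem \cite[Theorem 1]{Raoux} says that if $W$ is negative definite with boundary $Y$, if $\ft$ is a sharp $\spc$-structure restricting to $\fs$, and if $\partial\Sigma=K$, then
\begin{equation}\label{raoux}
\langle c_1(\ft),[\Sigma]\rangle+[\Sigma]^2+2\tau_\fs(Y,K)\leq 2g(\Sigma).
\end{equation}
Here $[\Sigma]$ is regarded as a class in $H_2(W;\Q)\cong H_2(W,\partial W;\Q)$. In this article we replace $\tau$ by a larger invariant, remove the sharpness hypothesis, and allow $\Sigma$ to wrap any number of times around $K$.

By a \emph{$p$-slice surface} for $K$ we mean a properly embedded oriented surface $\Sigma\subset W$, without closed components, whose boundary is a closed $p$-braid in a tubular neighborhood of $K$. Such a braid has a rational writhe $\omega(\partial\Sigma)$, defined in Section \ref{framings}. It vanishes when $p=1$, and for the boundary of a rational Seifert surface. To each nonzero class $\alpha$ in $HF^-(Y,\fs)$ or $\widehat{HF}(Y,\fs)$ we associate a number $\nu_\alpha(Y,K)$. For the generator of $HF^-(S^3)$ this is the invariant $\nu^+(K)$ of Hom and Wu \cite{Hom-Wu}.

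\begin{thm}\label{maintheorem}
Let $W$ be a cobordism from $Y_0$ to $Y$, where both are rational homology spheres, and let $\ft$ be a $\spc$-structure on $W$. Let $\alpha$ be a nonzero class in the image of $F^-_{W,\ft}$ or of $\widehat F_{W,\ft}$. Then for any knot $K\subset Y$, any $p\geq1$ and any $p$-slice surface $\Sigma\subset W$ for $K$,
\begin{equation*}
\langle c_1(\ft),[\Sigma]\rangle+[\Sigma]^2+\omega(\partial\Sigma)+p\big(2\nu_\alpha(Y,K)-1\big)\leq-\chi(\Sigma).
\end{equation*}
\end{thm}

When $W$ is negative definite, such a class $\alpha$ exists for every $\ft$. Let $\nu^+_{\fs,\delta}(Y,K)$ be the least value of $\nu_\alpha(Y,K)$ on the non-torsion classes $\alpha\in HF^-(Y,\fs)$ of degree $d(Y,\fs)-2\delta$, and put $\nu^+_\fs=\nu^+_{\fs,0}$.

\begin{cor}\label{definite}
Let $W$ be a negative definite 4-manifold whose boundary is a rational homology sphere $Y$. Let $\ft$ be any $\spc$-structure on $W$, and set $\fs=\ft|_Y$ and
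$\delta=\frac18\big(4d(Y,\fs)-c_1^2(\ft)-b_2(W)\big)$.
Then every $p$-slice surface $\Sigma\subset W$ for $K$ satisfies
\begin{equation*}
\langle c_1(\ft),[\Sigma]\rangle+[\Sigma]^2+\omega(\partial\Sigma)+p\big(2\nu^+_{\fs,\delta}(Y,K)-1\big)\leq-\chi(\Sigma).
\end{equation*}
\end{cor}

Sharpness means that $\delta=0$. Since $\tau_\fs\leq\nu^+_\fs$, the case $p=1$, $\delta=0$ implies \eqref{raoux}. The difference $\nu^+-\tau$ is unbounded already in $S^3$ \cite{Hom-Wu}.

The greater gain comes when $p>1$. Following the 3-dimensional definition of Calegari and Gordon \cite{CG}, Hedden and Raoux \cite{HR-rational} define the \emph{rational slice genus}
\begin{equation*}
\|K\|_{Y\times I}=\inf\frac{\chi^-(\Sigma)}{2p}.
\end{equation*}
The infimum runs over all $p$ and all $p$-slice surfaces in $Y\times I$, and $\chi^-$ is the sum of $\max\{0,-\chi\}$ over the components. To bound it from below, one cancels the writhe by adding the inequalities for $Y$ and $-Y$. For a knot in $S^3$ this cancels $\tau$ as well, but it does not cancel $\nu^+$.

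Write $\nu^+(Y,K)$ for the largest of the $\nu^+_\fs(Y,K)$, and $\nu_{\max}(Y,K)$ for the largest of all the $\nu_\alpha(Y,K)$. For $a\in H_1(Y;\Z)$ let
\begin{equation*}
D(Y,a)=\max_{\fs}\big|d(Y,\fs)-d(Y,\fs+\PD(a))\big|.
\end{equation*}

\begin{cor}\label{product}
For any knot $K$ in a rational homology sphere $Y$,
\begin{align*}
D(Y,[K])&\leq\nu^+(Y,K)+\nu^+(-Y,K)\\
&\leq\nu_{\max}(Y,K)+\nu_{\max}(-Y,K)\leq2\|K\|_{Y\times I}+1.
\end{align*}
\end{cor}

Ni and Wu \cite{Ni-Wu} proved the bound by $D(Y,[K])$ for the rational Seifert genus, and deduced that Floer simple knots in $L$-spaces minimize that genus in their homology classes. Hedden and Raoux asked whether the same is true of the rational slice genus \cite[Section 1.1]{HR-rational}. In the setting of Ni and Wu's theorem the answer is yes.

\begin{cor}\label{simple}
Let $K_0$ be a Floer simple knot in an $L$-space $Y$. Then $\|K_0\|_{Y\times I}\leq\|K\|_{Y\times I}$ for every knot $K$ homologous to $K_0$.
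\end{cor}

We complement the lower bound with a construction of $p$-slice surfaces. Let $c_4(K)$ be the least number of double points of a generically immersed disk in $B^4$ bounded by $K$, and let $\overline K$ be the mirror of $K$.

\begin{thm}\label{sphere}
If $K\subset S^3$ is not slice, then
\begin{equation*}
\nu^+(K)+\nu^+(\overline K)\leq2\|K\|_{S^3\times I}+1\leq c_4(K).
\end{equation*}
If $K$ is a positive braid knot of genus $g\geq1$, then $\|K\|_{S^3\times I}=(g-1)/2$.
\end{thm}

Thus every knot with unknotting number one, the trefoil included, has rational slice genus zero. This answers a second question from \cite[Section 1.1]{HR-rational}, which asks whether a non-slice knot in $S^3$ can have rational slice genus zero. As far as we know, it had also not been shown that any knot in $S^3$ has positive rational slice genus.

Several extensions of \eqref{raoux} are already known. Hedden and Raoux \cite{HR-adjunction} proved a relative adjunction inequality for $p=1$, in arbitrary cobordisms, using invariants $\tau_\alpha$ indexed by classes in $\widehat{HF}$. For $p=1$ and null-homologous knots, inequalities of this kind, including their analogues for $HF^-$, also follow from Zemke's link cobordism maps \cite{Zemke-gradings}. In \cite{HR-rational}, Hedden and Raoux estimated $\tau_\alpha$ of braided satellites, so the version of Theorem \ref{maintheorem} with $\tau_\alpha$ in place of $\nu_\alpha$ is essentially theirs; see also \cite{Eldridge} for $\tau$ of braided satellites in $S^3$. They obtained the bound $\tau_{\max}-\tau_{\min}\leq2\|K\|_{Y\times I}+1$, whose left side is zero in $S^3$. Corollary \ref{product} implies that bound for rational homology spheres. Their results also cover manifolds with $b_1>0$ and PL surfaces, which we do not treat.

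In another direction, Wu and Yang \cite{Wu-Yang} defined $\nu^+_\fs$. They proved the bounds by $\nu^+$ and $D$ for those surfaces in $Y\times I$ that have the same boundary as a rational Seifert surface; see also \cite{PWY}. Theorem \ref{maintheorem} contains their bound, as a case with $\omega=0$. For cables of knots in $S^3$, the corresponding estimate for $\nu^+$ is due to Wu \cite{Wu} and Sato \cite{Sato}.

Our proof uses three earlier ideas. We pass from a braid to a very positive cable by adding bands, as in \cite{VanCott,HR-rational}. We study the cable through its reducible surgery, as Wu did with correction terms \cite{Wu}. We handle the genus of the surface with the calculation for circle bundles from Ozsv\'ath and Szab\'o's proof of the Thom conjecture \cite{OS-absolute}.

\subsection*{Organization}
Section 2 defines the $\nu$-invariants and the writhe. Section 3 interprets $\nu_\alpha$ through 2-handle cobordisms and compares the cobordism of a knot with that of a cable. Theorem \ref{maintheorem} and its corollaries are proved in Section 4. In Section 5 we construct $p$-slice surfaces from immersed ones and prove Theorem \ref{sphere}. Section 6 contains examples.

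\section{The definition of $\nu$}

All manifolds and surfaces are smooth, compact and oriented, knots are oriented, and 3- and 4-manifolds are connected. Floer homology has coefficients in $\F=\Z/2$. Our conventions for knot Floer homology are those of \cite{Hedden-Levine}. Throughout, $K$ is a knot in a rational homology sphere $Y$, with tubular neighborhood $N(K)$ and meridian $\mu$.

\subsection{The Alexander filtration}
Fix a doubly pointed Heegaard diagram for $(Y,K)$. We take $CF^-(Y,\fs)$ to be the free $\F[U]$-module on the intersection points $\mathbf x$ representing $\fs$. With this normalization, $d(Y,\fs)$ is the top degree of a non-torsion class in $HF^-(Y,\fs)$, and $\widehat{CF}=CF^-/U\,CF^-$. The symbol $HF^\circ$ stands for either $HF^-$ or $\widehat{HF}$.

The Alexander gradings $A(\mathbf x)$ of these generators lie in a single coset $k_\fs+\Z\subset\Q$. For $r$ in this coset, consider the subcomplex
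\begin{equation*}
A^-_{\fs,r}=\operatorname{span}_\F\{U^i\mathbf x\mid i\geq0,\ A(\mathbf x)-i\leq r\}\subset CF^-(Y,\fs),
\end{equation*}
and let $\widehat A_{\fs,r}=A^-_{\fs,r}/UA^-_{\fs,r}$. The inclusion and its reduction modulo $U$ induce maps
\begin{equation*}
v^\circ_{\fs,r}:H_*(A^\circ_{\fs,r})\to HF^\circ(Y,\fs).
\end{equation*}
Their images increase with $r$, and they are onto for $r\gg0$. As $r\to-\infty$, the top Maslov degree of $A^-_{\fs,r}$ tends to $-\infty$. Hence the following minimum exists.

\begin{definition}
For a nonzero class $\alpha\in HF^\circ(Y,\fs)$, let
\begin{equation*}
\nu_\alpha(Y,K)=\min\{r\in k_\fs+\Z\mid\alpha\in\im v^\circ_{\fs,r}\}.
\end{equation*}
\end{definition}

The invariants $\nu^+_{\fs,\delta}$, for integers $\delta\geq 0$, and $\nu^+_\fs$, $\nu^+$ and $\nu_{\max}$ are obtained from these as in the introduction. In terms of the usual $V$-invariants, $\nu^+_{\fs,\delta}$ is the least $r$ with $V_r\leq\delta$. In particular, $\nu^+_\fs$ is the invariant of \cite{Wu-Yang,PWY}.

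\subsection{Comparison with $\tau$ and the correction terms}
Let $\mathcal F_r\subset\widehat{CF}(Y,\fs)$ be spanned by the generators with $A(\mathbf x)\leq r$. For nonzero $\alpha\in\widehat{HF}(Y,\fs)$, the number $\tau_\alpha$ is the least $r$ for which $\alpha$ is represented in $\mathcal F_r$. Its extreme values, over all $\fs$ and $\alpha$, are $\tau_{\max}$ and $\tau_{\min}$. Raoux's $\tau_\fs$ is the least $r$ for which some cycle in $\mathcal F_r$ maps to a nonzero element of $\im(HF^\infty\to HF^+)$.

\begin{lemma}\label{compare}
The following inequalities hold.
\begin{enumerate}
\item $\tau_\fs(Y,K)\leq\nu^+_\fs(Y,K)$.
\item $\tau_\alpha(Y,K)\leq\nu_\alpha(Y,K)$ for nonzero $\alpha\in\widehat{HF}(Y,\fs)$. Consequently,
\[\tau_{\max}(Y,K)-\tau_{\min}(Y,K)\leq\nu_{\max}(Y,K)+\nu_{\max}(-Y,K).\]
\item $D(Y,[K])\leq2\nu^+(\pm Y,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient map $CF^-\to\widehat{CF}$ carries $A^-_{\fs,r}$ into $\mathcal F_r$. A non-torsion class of degree $d(Y,\fs)$ has nonzero image under $HF^-\to HF^\infty\to HF^+$, and this composition factors through $\widehat{HF}$. This proves (1) and the first part of (2). The filtered complex $\widehat{CF}(-Y)$ is dual to $\widehat{CF}(Y)$, so $\tau_{\max}(-Y,K)=-\tau_{\min}(Y,K)$, which gives the rest of (2).

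For (3), Wu and Yang prove that
\begin{equation*}
2\nu^+_\fs(Y,K)\geq d(Y,\fs)-d(Y,\fs+\PD[K])
\end{equation*}
for every $\fs$ \cite[Corollary 2.8]{Wu-Yang}. Since $d$ is invariant under conjugation, replacing $\fs$ by the conjugate of $\fs+\PD[K]$ changes the sign of the right side. Its maximum over $\fs$ is therefore $D(Y,[K])$. Finally, $D(-Y,[K])=D(Y,[K])$.
\end{proof}

\subsection{Framings and the writhe}\label{framings}
Linking numbers in $Y$ take values in $\Q$, and $\lk(K,\lambda+\mu)=\lk(K,\lambda)+1$ for any framing $\lambda$ of $K$. A \emph{closed $p$-braid around $K$} is a link $L\subset N(K)$ meeting each meridian disk transversely and positively in $p$ points. A framing $\lambda$ presents $L$ as the closure of an element $\beta$ of the braid group $B_p$. If $\varepsilon(\beta)$ is its exponent sum, we set
\begin{equation*}
\omega(L)=\varepsilon(\beta)+p(p-1)\lk(K,\lambda).
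\end{equation*}
This combination appears in \cite{HR-rational}. Replacing $\lambda$ by $\lambda+\mu$ removes a full twist from $\beta$, so $\omega(L)$ does not depend on $\lambda$. It changes sign with the orientation of $Y$.

Let $\gamma=\sigma_1\cdots\sigma_{p-1}\in B_p$. The cable $p\lambda+q\mu$, drawn on the boundary of a smaller solid torus $N_0\subset N(K)$ with core $K$, is the closure of $\gamma^q$. Its writhe is $(p-1)(q+p\lk(K,\lambda))$, which is zero when the cable bounds a rational Seifert surface. We will use the knots
\begin{equation}\label{cablewrithe}
P_\lambda=p\lambda-\mu,\qquad\omega(P_\lambda)=(p-1)(pn-1),\quad\text{where }n=\lk(K,\lambda).
\end{equation}

\begin{lemma}\label{bands}
Let $L$ be a closed $p$-braid around $K$. If $\lk(K,\lambda)$ is sufficiently large, then $P_\lambda$ is obtained from $L$ by $\omega(P_\lambda)-\omega(L)$ oriented band moves.
\end{lemma}

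\begin{proof}
Fix a framing $\lambda_0$, write $L$ as the closure of $\beta$, and let $\lambda=\lambda_0+m\mu$. With respect to $\lambda_0$, the knot $P_\lambda$ is the closure of $\gamma^{pm-1}$. The full twist $\gamma^p$ is central, and each $\sigma_i^{-1}\gamma^p$ is a positive braid. So for large $m$ the braid $\beta^{-1}\gamma^{pm-1}$ is a positive word. Its length is its exponent sum, which is $\omega(P_\lambda)-\omega(L)$. Appending one letter to a braid changes the closure by an oriented band move.
\end{proof}

\section{Large surgery}

We use the cobordism maps of \cite{OS-triangles}. If $W=W_1\cup_MW_2$, the composition law expresses $F^\circ_{W_2,\ft|W_2}\circ F^\circ_{W_1,\ft|W_1}$ as the sum of the maps for all $\spc$-structures with the same restrictions as $\ft$. If $H^1(W_1)\to H^1(M)$ is onto, for instance if $M$ is a rational homology sphere, the only term is $F^\circ_{W,\ft}$. This will be so for every decomposition below.

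Strictly, the maps also depend on a path joining basepoints in the two ends \cite{Zemke-graph}. We push the basepoint of $Y$ from $K$ out to $\partial N(K)$, and we use vertical paths in cobordisms given by handle attachments. The path in the cobordism $W$ of Theorem \ref{maintheorem} is arbitrary. By general position it misses any given surface or arc, so it is compatible with the decompositions we use. We omit it from the notation.

\subsection{A four-dimensional interpretation of $\nu_\alpha$}
Let $X_\lambda(K)$ be obtained from $Y\times[0,1]$ by attaching a 2-handle to the \emph{incoming} end $Y\times\{0\}$, along $K$ with framing $\lambda$. It is a cobordism from the surgered manifold $Y_\lambda(K)$ to $Y$. If $\lk(K,\lambda)\neq0$, then $Y_\lambda(K)$ is a rational homology sphere.

Let $C_K$ be the union of the core of the handle and $K\times[0,1]$, oriented so that $\partial C_K=K\times\{1\}$. It defines a class in $H_2(X_\lambda(K),Y;\Q)\cong H_2(X_\lambda(K);\Q)$, with $[C_K]^2=-\lk(K,\lambda)$. If handles are attached along two disjoint knots $K$ and $K'$, then likewise $[C_K]\cdot[C_{K'}]=-\lk(K,K')$.

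The group $H^2(X_\lambda(K),Y)\cong\Z$ acts freely and transitively on the extensions of $\fs$ over $X_\lambda(K)$, and a generator changes $\langle c_1,[C_K]\rangle$ by $2$. An extension $\fx$ is therefore determined by its \emph{level}
\begin{equation*}
\ell(\fx)=-\tfrac12\big(\langle c_1(\fx),[C_K]\rangle+[C_K]^2\big).
\end{equation*}

The next statement is the large surgery theorem of Ozsv\'ath and Szab\'o \cite[Theorem 4.1]{OS-rational}. The identification of the level with the Alexander grading is in \cite[Section 4]{Raoux} and \cite[Sections 4 and 5]{Hedden-Levine}; see also \cite[Section 2]{Wu-Yang}.

\begin{theorem}\label{largesurgery}
Fix $\fs$ and $r\in k_\fs+\Z$. If $\lk(K,\lambda)$ is sufficiently large, then $\fs$ has an extension $\fx_r$ of level $r$ over $X_\lambda(K)$, and there is an isomorphism $HF^\circ(Y_\lambda(K),\fx_r|_{Y_\lambda(K)})\cong H_*(A^\circ_{\fs,r})$ under which $F^\circ_{X_\lambda(K),\fx_r}$ corresponds to $v^\circ_{\fs,r}$. In particular, a nonzero class $\alpha\in HF^\circ(Y,\fs)$ lies in $\im F^\circ_{X_\lambda(K),\fx_r}$ if and only if $r\geq\nu_\alpha(Y,K)$.
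\end{theorem}

\subsection{Circle bundles}
Let $S_g$ be a surface of genus $g\geq0$ with one boundary component, and let $H_g=S_g\times D^2\cong\natural_{2g}(S^1\times B^3)$. The curve $B_g=\partial S_g\times\{0\}$ is a null-homologous knot in $\partial H_g$, the Borromean knot. Let $T_{g,e}$ be the cobordism that starts at $\partial H_g$ and consists of a $(-e)$-framed 2-handle along $B_g$. Then $H_g\cup T_{g,e}$ is the disk bundle of Euler number $-e$ over a closed surface $\widehat S_g$. We call a $\spc$-structure on $T_{g,e}$ \emph{extremal} if it is the restriction of one on the disk bundle with
\begin{equation*}
\langle c_1,[\widehat S_g]\rangle=\pm(e-2g).
\end{equation*}

\begin{lemma}\label{bundle}
Suppose $e\geq\max\{2g,1\}$. Let $T$ be either $T_{g,e}$, or the same oriented 4-manifold read as a cobordism in the opposite direction. For a rational homology sphere $M$, let $M\#T$ be the sum of $M\times I$ and $T$ along vertical arcs. Give it the sum of any $\spc$-structure on $M$ and an extremal one on $T$. Then $M\#T$ induces isomorphisms on $HF^-$ and $\widehat{HF}$.
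\end{lemma}

\begin{proof}
First consider $T_{g,e}$ itself. The two extremal structures are conjugate, so the sign does not matter. The cobordism consists of one 2-handle and is negative definite, and the $\spc$-structure is torsion on both ends. Hence $F^\infty$ is an isomorphism \cite[Proposition 9.4]{OS-absolute}. Its degree is
\begin{equation*}
\frac14\Big(1-\frac{(e-2g)^2}{e}\Big)=\Big(\frac14-\frac{g^2}e-\frac e4\Big)+g.
\end{equation*}
We use two facts about the circle bundle at the outgoing end, with the restricted $\spc$-structure, when $e\geq 2g$. Its reduced Floer homology vanishes \cite[Theorem 5.6]{OS-integer}. Its $HF^+$ is isomorphic to $HF^+(\partial H_g)$ as a relatively graded group, with lowest degree $\frac14-\frac{g^2}e-\frac e4$ \cite[Lemma 9.17]{OS-absolute}. For $g=0$ both are standard facts about lens spaces.

By the first fact, $F^+$ is onto. The lowest degree of $HF^+(\partial H_g)$ is $-g$, so by the second fact $F^+$ maps each graded piece to one of the same finite dimension. Thus $F^+$ is an isomorphism. By the five lemma so is $F^-$, and by duality \cite[Theorem 3.5]{OS-triangles} so is $F^-$ for the opposite direction.

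Neither end of $T$ has reduced Floer homology, so their groups $HF^-$ are free over $\F[U]$. The K\"unneth maps for their connected sums with $M$ are therefore isomorphisms on homology. These maps are natural under cobordisms \cite[Proposition 4.4]{OS-absolute}, so they identify $F^-_{M\#T}$ with $\mathrm{id}\otimes F^-_T$. The statement for $\widehat{HF}$ follows from the five lemma.
\end{proof}

\subsection{Surgery along a cable}
Fix $p\geq1$ and a framing $\lambda$ with $n=\lk(K,\lambda)>1$. Let $P=P_\lambda\subset\partial N_0$, and let $\phi$ be the framing of $P$ given by the torus $\partial N_0$. Then
\begin{equation}\label{linking}
\lk(K,P)=pn-1,\qquad\lk(P,\phi)=p(pn-1).
\end{equation}

\begin{proposition}\label{cable}
Let $\fx$ be an extension of $\fs$ over $X_\lambda(K)$ of level $r$. Then $\fs$ has an extension $\fy$ over $X_\phi(P)$ with
\begin{equation*}
\langle c_1(\fy),[C_P]\rangle=p(n-2r-1),\qquad2\ell(\fy)=2pr+p(p-1)n,
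\end{equation*}
and $\im F^\circ_{X_\phi(P),\fy}\subset\im F^\circ_{X_\lambda(K),\fx}$.
\end{proposition}

\begin{proof}
Form $Z$ by attaching both handles, along $(K,\lambda)$ and $(P,\phi)$, to the incoming end of $Y\times[0,1]$. The two orders of attachment give decompositions
\begin{equation*}
Z=R\cup X_\phi(P)=R'\cup X_\lambda(K)
\end{equation*}
along the rational homology spheres $Y_\phi(P)$ and $Y_\lambda(K)$.

We first identify $R$. Surgery on $P$ with framing $\phi$ amounts to cutting $Y$ along $\partial N_0$, attaching a 3-dimensional 2-handle along $P$ to each side, and gluing the two resulting spheres (compare \cite[Section 3]{Wu}). So $Y_\phi(P)=M\#\Lambda$. Here $M$ is the Dehn filling of $Y-\operatorname{int}N_0$ along $P$, a rational homology sphere. The summand $\Lambda$ has a genus one Heegaard splitting with meridians $\mu$ and $P$, in which $K$ is the core of the solid torus $N_0$. In particular, $|H_1(\Lambda)|=p$.

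Since $\lambda$ meets $P$ once, $\lambda$-surgery on $K$ turns $\Lambda$ into $S^3$. The dual knot is the core of a Heegaard solid torus of $S^3$, hence an unknot. Read from its incoming end, $R$ is therefore obtained from $M\times I$ by attaching a 2-handle along an unknot with framing $\pm p$.

Let $S\subset R$ be the corresponding sphere, so that $[S]^2=\pm p$ and $[S]\cdot[C_P]=0$. The classes $[C_K]$ and $[C_P]$ form a basis of $H_2(Z;\Q)$. By \eqref{linking}, the orthogonal complement of $[C_P]$ is spanned by $p[C_K]-[C_P]$, whose square is
\begin{equation*}
-p^2n+2p(pn-1)-p(pn-1)=-p.
\end{equation*}
Hence $[S]^2=-p$, and we may orient $S$ so that $[S]=p[C_K]-[C_P]$. In particular, $R=M\#T_{0,p}$.

Now extend $\fx$ over the remaining handle to a $\spc$-structure $\fu$ on $Z$. By varying the extension we can change $\langle c_1(\fu),[C_P]\rangle$ by any even integer. As $\langle c_1(\fu),[S]\rangle\equiv p\pmod2$, we can arrange that $\langle c_1(\fu),[S]\rangle=p$. Let $\fy$ be the restriction of $\fu$ to $X_\phi(P)$. Since $\langle c_1(\fx),[C_K]\rangle=n-2r$, we get $\langle c_1(\fy),[C_P]\rangle=p(n-2r)-p$. The value of $\ell(\fy)$ then follows from \eqref{linking}.

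By Lemma \ref{bundle}, $F^\circ_{R,\fu|R}$ is an isomorphism. The two decompositions of $Z$ now give
\begin{equation*}
\im F^\circ_{X_\phi(P),\fy}=\im F^\circ_{Z,\fu}\subset\im F^\circ_{X_\lambda(K),\fx}.\qedhere
\end{equation*}
\end{proof}

\section{Genus bounds}

Let $W$ be a cobordism from $Y_0$ to $Y$, both rational homology spheres, and let $\ft$ be a $\spc$-structure on $W$ with $\ft|_Y=\fs$. For a properly embedded surface $G\subset W$ we abbreviate
\begin{equation*}
\kappa(G)=\langle c_1(\ft),[G]\rangle+[G]^2.
\end{equation*}

We first show that a surface of small genus forces the image of $F^\circ_{W,\ft}$ into the image of a 2-handle map. The framing in Proposition \ref{cable} is dictated by the cable, so we need a statement for a given framing, and not just for all sufficiently large ones.

\begin{proposition}\label{surface}
Let $G\subset W$ be a connected, properly embedded surface whose boundary is a knot $P\subset Y$. Let $\phi$ be a framing of $P$ with $\lk(P,\phi)\neq0$, and let $\fy$ be an extension of $\fs$ over $X_\phi(P)$. Suppose that
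\begin{enumerate}
\item $\langle c_1(\fy),[C_P]\rangle>\langle c_1(\ft),[G]\rangle$, and
\item $2\ell(\fy)+\kappa(G)>2g(G)-2$.
\end{enumerate}
Then $\im F^\circ_{W,\ft}\subset\im F^\circ_{X_\phi(P),\fy}$.
\end{proposition}

\begin{proof}
Let $g=g(G)$, and write $G=S_g\cup E$, where the annulus $E$ is a collar of $\partial G$. The normal disk bundle of $S_g$ is a copy of $H_g$ in the interior of $W$. Let $W_1$ be the union of $H_g$, a collar of $Y_0$, and a thickened arc that joins them and misses $E$. Then $W_1$ is a cobordism from $Y_0$ to $M=Y_0\#\partial H_g$ consisting of 1-handles. The rest of $W$ is a cobordism $W_2$ from $M$ to $Y$, in which $E$ runs from $B_g$ to $P$. Since $H^1(W_1)\to H^1(M)$ is onto,
\begin{equation}\label{first}
\im F^\circ_{W,\ft}\subset\im F^\circ_{W_2,\ft|W_2}.
\end{equation}

For an integer $e$, attach a 2-handle to the incoming end of $W_2$ along $B_g\subset M$ with framing $e$. The result is $V=X\cup_MW_2$, where $X=Y_0\#T$ and $T$ is $T_{g,e}$ read in the opposite direction. Let $C_B\subset X$ be the core disk, extended to have boundary $B_g\subset M$. Then $C=C_B\cup E$ is a disk in $V$ bounded by $P$.

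Choose a Seifert surface $S_B\subset\partial H_g$ for $B_g$. In $H_2(V,Y;\Q)\cong H_2(V;\Q)$ we have
\begin{equation*}
[C]=[C_B-S_B]+[S_B+E].
\end{equation*}
The first term comes from a generator of $H_2(X;\Z)\cong\Z$ and has square $-e$. The second comes from $H_2(W_2;\Q)$, and it maps to $[G]$ in $H_2(W;\Q)$ because $H_2(H_g)=0$. Therefore, for any extension $\fu$ of $\ft|_{W_2}$ over $V$,
\begin{equation}\label{split}
[C]^2=-e+[G]^2,\qquad\langle c_1(\fu),[C]\rangle=b+\langle c_1(\ft),[G]\rangle,
\end{equation}
where $b=\langle c_1(\fu),[C_B-S_B]\rangle$. As $\fu$ varies, $b$ takes every integer value congruent to $e$ modulo $2$.

A regular neighborhood of $Y\cup C$ in $V$ is a copy of $X_{\phi'}(P)$ with $C_P=C$, for the framing $\phi'$ with $\lk(P,\phi')=-[C]^2$. By \eqref{split}, every framing of $P$ arises from some $e$. Choose $e$ so that $\phi'=\phi$. By \eqref{split} again, every extension of $\fs$ over this neighborhood is the restriction of some $\fu$. Choose $\fu$ so that it restricts to $\fy$. With these choices,
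\begin{equation*}
b=\langle c_1(\fy),[C_P]\rangle-\langle c_1(\ft),[G]\rangle,\qquad e-b=2\ell(\fy)+\kappa(G).
\end{equation*}
The number $e-b$ is even, so (2) gives $e-b\geq2g$. Adding trivial handles to $G$ changes neither $e$ nor $b$, so we may assume from the start that $e-b=2g$. By (1) we have $b>0$, and hence $e>2g$.

The restriction of $\fu$ to $\partial H_g$ is the torsion $\spc$-structure, because $\ft$ is defined over $H_g$. Since $b=e-2g$, the restriction of $\fu$ to $T$ is extremal. By Lemma \ref{bundle}, $F^\circ_{X,\fu|X}$ is an isomorphism. As $B_g$ is null-homologous, $H^1(X)\to H^1(M)$ is onto, and so
\begin{equation}\label{second}
\im F^\circ_{W_2,\ft|W_2}=\im F^\circ_{V,\fu}.
\end{equation}
Finally, cutting $V$ along the rational homology sphere $Y_\phi(P)$ shows that $F^\circ_{V,\fu}$ factors through $F^\circ_{X_\phi(P),\fy}$. Together with \eqref{first} and \eqref{second}, this proves the proposition.
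\end{proof}

We can now prove Theorem \ref{maintheorem}, which we restate in the present notation.

\begin{theorem}
Let $\alpha$ be a nonzero class in $\im F^\circ_{W,\ft}$. Then every $p$-slice surface $\Sigma\subset W$ for $K$ satisfies
\begin{equation*}
\kappa(\Sigma)+\omega(\partial\Sigma)+p\big(2\nu_\alpha(Y,K)-1\big)\leq-\chi(\Sigma).
\end{equation*}
\end{theorem}

\begin{proof}
Put $r=\nu_\alpha(Y,K)-1$. Choose a framing $\lambda$ with $n=\lk(K,\lambda)>1$ so large that Theorem \ref{largesurgery} holds for $r$, that Lemma \ref{bands} holds for $\partial\Sigma$, and that
\begin{equation}\label{nlarge}
p(n-2r-1)>\langle c_1(\ft),[\Sigma]\rangle.
\end{equation}

Attach the bands of Lemma \ref{bands} to $\Sigma$ in a collar of $Y$. This gives a surface $G\subset W$ with $[G]=[\Sigma]$, whose boundary is the knot $P=P_\lambda$. It has no closed components, so it is connected. By \eqref{cablewrithe},
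\begin{equation}\label{genus}
2g(G)-1=-\chi(\Sigma)+(p-1)(pn-1)-\omega(\partial\Sigma).
\end{equation}

By Theorem \ref{largesurgery}, $\alpha$ is not in the image of $F^\circ_{X_\lambda(K),\fx_r}$. Let $\fy$ be obtained from $\fx_r$ by Proposition \ref{cable}. Then $\alpha$ is not in the image of $F^\circ_{X_\phi(P),\fy}$ either, so the conclusion of Proposition \ref{surface} fails for $G$ and $\fy$. Hypothesis (1) of that proposition is \eqref{nlarge}. Hence hypothesis (2) is false, that is,
\begin{equation*}
2pr+p(p-1)n+\kappa(\Sigma)\leq2g(G)-2.
\end{equation*}
By \eqref{genus}, the right side equals $-\chi(\Sigma)+p(p-1)n-p-\omega(\partial\Sigma)$. The terms involving $n$ cancel, leaving
\begin{equation*}
\kappa(\Sigma)+\omega(\partial\Sigma)+p(2r+1)\leq-\chi(\Sigma).
\end{equation*}
Since $2r+1=2\nu_\alpha(Y,K)-1$, this is the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{definite}]
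If $b_1(W)>0$, do surgery on a loop that misses $\Sigma$ and has infinite order in $H_1(W)$. The complement of the loop has the same rational second homology as both $W$ and the surgered manifold, and $\ft$ extends from it over the latter. None of the terms in the statement changes, so we may assume that $b_1(W)=0$.

Remove a ball disjoint from $\Sigma$ to obtain a cobordism from $S^3$ to $Y$. It induces an isomorphism on $HF^\infty$ \cite[proof of Theorem 9.6]{OS-absolute}. The image $\alpha$ of the generator of $HF^-(S^3)$ is therefore non-torsion, and its degree is
\begin{equation*}
\tfrac14\big(c_1^2(\ft)+b_2(W)\big)=d(Y,\fs)-2\delta.
\end{equation*}
So $\delta$ is a non-negative integer and $\nu_\alpha\geq\nu^+_{\fs,\delta}$. Now apply Theorem \ref{maintheorem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
The first inequality follows from Lemma \ref{compare}(3), and the second from the definitions. For the third, let $\Sigma\subset Y\times I$ be a $p$-slice surface. The product cobordism induces the identity and $\kappa(\Sigma)=0$, so Theorem \ref{maintheorem} applies to every nonzero $\alpha$. It applies equally to the same surface in $(-Y)\times I$, where the writhe has the opposite sign. Thus
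\begin{equation*}
\pm\omega(\partial\Sigma)+p\big(2\nu_{\max}(\pm Y,K)-1\big)\leq-\chi(\Sigma)\leq\chi^-(\Sigma).
\end{equation*}
Add the two inequalities, divide by $2p$, and take the infimum over $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Recall that $K_0$ is Floer simple if $\widehat{HFK}(Y,K_0)$ has rank $|H_1(Y)|$. Put $D=D(Y,[K_0])$. By Ni and Wu \cite{Ni-Wu} (see also \cite[Theorem 1.1]{Wu-Yang}), such a knot has a connected rational Seifert surface $S$, whose boundary winds $q$ times around $K_0$, with
\begin{equation}\label{niwu}
-\chi(S)/q=D-1.
\end{equation}
Pushing $S$ into $Y\times I$ shows that $2\|K_0\|_{Y\times I}\leq\max\{0,D-1\}$. By Corollary \ref{product}, $\max\{0,D-1\}\leq2\|K\|_{Y\times I}$ whenever $[K]=[K_0]$.
\end{proof}

The writhe can also be cancelled in a rational ball. The result is a counterpart of \cite[Corollary 1]{Raoux} for every $p$.

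\begin{corollary}
Let $W$ be a rational homology ball with boundary $Y$, and suppose that $\fs$ and $\fs'$ extend over $W$. Then every $p$-slice surface $\Sigma\subset W$ for $K$ satisfies
\begin{equation*}
\nu^+_\fs(Y,K)+\nu^+_{\fs'}(-Y,K)\leq1-\chi(\Sigma)/p.
\end{equation*}
\end{corollary}

\begin{proof}
Apply Corollary \ref{definite} to $W$ and to $-W$. In both cases $\kappa(\Sigma)=0$ and $\delta=0$. Add the two inequalities.
\end{proof}

\section{Resolving double points}

Resolving a double point of a surface lowers its Euler characteristic by $2$. If we then take $p$ parallel copies, the total cost is $2p$. We show that the cost drops to $p+1$ when the copies are allowed to braid.

\begin{proposition}\label{resolve}
Suppose that knots $K_0,K_1\subset Y$ cobound a generically immersed annulus in $Y\times I$ with $c\geq1$ double points. Then for every closed $p$-braid $L_0$ around $K_0$ there is a connected embedded surface in $Y\times I$, of Euler characteristic $-c(p+1)$, that is a cobordism from $L_0$ to some closed $p$-braid around $K_1$.
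\end{proposition}

\begin{proof}
Around each double point choose a bidisk $\Delta=\{|x|\leq1,|y|\leq1\}\subset\mathbb C^2$ in which the two sheets are the coordinate axes, with their complex orientations. The chart need not preserve the orientation of $Y\times I$, so the sign of the double point plays no role. Choose $0<\epsilon_1<\dots<\epsilon_{p-1}<\epsilon<2^{-p}$ and let
\begin{equation*}
Q=\Big\{(x,y)\in\Delta\ \Big|\ (x^py-\epsilon)\prod_{j=1}^{p-1}(y-\epsilon_j)=0\Big\},
\end{equation*}
with its complex orientation. The first factor cuts out an annulus, namely the graph of $y=\epsilon x^{-p}$ over $\epsilon^{1/p}\leq|x|\leq1$. On this annulus $|y|\geq\epsilon$, so it misses the $p-1$ disks $y=\epsilon_j$. Thus $Q$ is embedded and $\chi(Q)=p-1$.

The boundary of $Q$ has two parts. In the solid torus $\{|x|=1,|y|\leq\frac12\}$ it consists of $p$ circles, each a graph over the core. In the solid torus $\{|x|\leq\frac12,|y|=1\}$ it is a single circle, which covers the core $p$ times. Each part is a closed $p$-braid, positively oriented as the boundary of $Q$.

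Let $S$ be the part of the immersed annulus outside the open bidisks. It is an embedded, connected, planar surface with $2c+2$ boundary circles, so $\chi(S)=-2c$. Choose a tubular neighborhood of $S$ that restricts to the solid tori above and to $N(K_0)$ and $N(K_1)$. Since $S$ has boundary, we can trivialize this disk bundle as $S\times D^2$.

Let $\Conf_p$ be the space of $p$-element subsets of the open disk. The link $L_0$ and the boundaries of the $c$ copies of $Q$ define maps to $\Conf_p$ on all the boundary circles of $S$ except $K_1$. The surface $S$ retracts onto the union of these $2c+1$ circles and $2c$ arcs connecting them. As $\Conf_p$ is path connected, the maps extend over the arcs, and hence to a map $f:S\to\Conf_p$, which we may take to be smooth. The set
\begin{equation*}
\widetilde S=\{(s,u)\in S\times D^2\mid u\in f(s)\}
\end{equation*}
is an embedded surface and a $p$-fold cover of $S$, and we give it the lifted orientation. It is connected, because the preimage of one of the boundary circles is connected. Over $K_1$ its boundary is a closed $p$-braid.

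The union of $\widetilde S$ and the $c$ copies of $Q$, with corners smoothed, is the required surface. Its Euler characteristic is $-2cp+c(p-1)=-c(p+1)$.
\end{proof}

\begin{corollary}\label{upper}
With $K_0$, $K_1$ and $c$ as above, let $\Sigma\subset Y\times I$ be a $q$-slice surface for $K_0$. Then
\begin{equation*}
2\|K_1\|_{Y\times I}\leq\max\{0,\ c-\chi(\Sigma)/q\}.
\end{equation*}
In particular, a crossing change alters the rational slice genus by at most $\frac12$.
\end{corollary}

\begin{proof}
The normal bundle of $\Sigma$ is trivial, and $m$ nearby parallel copies of $\Sigma$ form an $mq$-slice surface for $K_0$. Stack the cobordism of Proposition \ref{resolve} on top of it. The result is a connected $mq$-slice surface for $K_1$ with Euler characteristic $m\chi(\Sigma)-c(mq+1)$. Divide by $mq$ and let $m\to\infty$. For the last statement, the trace of a crossing change is an immersed annulus with one double point.
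\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
The lower bound is Corollary \ref{product} for $Y=S^3$. If $K$ is not slice, then $c_4(K)\geq1$. Take an immersed disk with $c_4(K)$ double points, and remove a small ball centered at an embedded point. This leaves an immersed annulus from the unknot to $K$. Corollary \ref{upper}, with $\Sigma$ a disk, gives $2\|K\|_{S^3\times I}\leq c_4(K)-1$.

A positive braid knot of genus $g$ has $\tau(K)=g$ \cite{Livingston} and unknotting number at most $g$ \cite{Rudolph}. Since $\nu^+(K)\geq\tau(K)$ and $\nu^+(\overline K)\geq0$, we obtain
\begin{equation*}
g\leq2\|K\|_{S^3\times I}+1\leq c_4(K)\leq g.\qedhere
\end{equation*}
\end{proof}

\section{Examples}

\subsection{Knots in the 3-sphere}
Equality occurs in Theorem \ref{maintheorem} for every $p$. Suppose that $\nu^+(K)=g_4(K)=g$. Take $p$ parallel copies of a genus $g$ surface in $B^4$, and add $m$ bands corresponding to positive braid generators. The resulting surface has $\omega=m$ and $-\chi=p(2g-1)+m$.

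For the torus knots $T_{a,b}$ with $a,b\geq2$, Theorem \ref{sphere} gives
\begin{equation*}
\|T_{a,b}\|_{S^3\times I}=\frac{ab-a-b-1}{4}.
\end{equation*}
This value is $(g-1)/2$. By contrast, Theorem \ref{maintheorem} shows that surfaces of writhe zero have $-\chi/2p\geq g-\frac12$. So the rational slice genus of these knots is less than half of the Seifert framed version studied in \cite{Wu-Yang}.

Next let $K_m$ be the connected sum of $m\geq 1$ copies of the untwisted positive Whitehead double of $T_{2,3}$. Each summand has $\tau=1$ \cite{Livingston} and unknotting number one, so $\|K_m\|_{S^3\times I}=(m-1)/2$. These knots have trivial Alexander polynomial. Hence the rational slice genus is unbounded on topologically slice knots.

\subsection{Knots in $L$-spaces}
Let $K_0$ be a Floer simple knot in an $L$-space $Y$, let $D=D(Y,[K_0])$, and let $J\subset S^3$ be a positive braid knot of genus $g\geq1$. We claim that
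\begin{equation*}
\|K_0\#J\|_{Y\times I}=\frac{D+g-1}{2}.
\end{equation*}
The upper bound follows from Corollary \ref{upper}, applied to the surface in \eqref{niwu} and to $g$ crossing changes that unknot $J$. For the lower bound, the knot Floer complex of $K_0$ has a single generator in each $\spc$-structure. The K\"unneth formula therefore gives $\nu^+_\fs(Y,K_0\#J)=\nu^+_\fs(Y,K_0)+\nu^+(J)$, as in \cite[Section 3.2]{PWY}. By Lemma \ref{compare}(3),
\begin{equation*}
\nu^+(Y,K_0\#J)\geq\tfrac12D+g,\qquad\nu^+(-Y,K_0\#J)\geq\tfrac12D,
\end{equation*}
and the claim follows from Corollary \ref{product}. Summing with $J$ shifts all the $\tau_\alpha$ by the same amount, so the bound $\tau_{\max}-\tau_{\min}$ does not detect $J$.

\subsection{A 4-manifold with no sharp $\spc$-structure}
Let $W$ be obtained by attaching a $(-1)$-framed 2-handle to $B^4$ along the left-handed trefoil. Its boundary $Y$ is the Poincar\'e sphere, and $\widehat{HF}(Y)=\F$ lies in degree $d(Y)=2$. Every $\spc$-structure on $W$ has $c_1^2+b_2\leq0$. So none is sharp, and all the maps $\widehat{HF}(S^3)\to\widehat{HF}(Y)$ vanish for degree reasons. Thus neither \eqref{raoux} nor the inequality of \cite{HR-adjunction} applies to $W$.

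The two $\spc$-structures with $c_1^2=-1$ have $\delta=1$. Let $K$ be a copy of $T_{2,2k+1}$ in a ball in $Y$, with $k\geq3$. Since $Y$ is an $L$-space, $K$ has the same $V$-invariants as the torus knot, namely $V_r=\lceil(k-r)/2\rceil$ for $0\leq r\leq k$. Hence $\nu^+_{\fs,1}(Y,K)=k-2$. If a $p$-slice surface $\Sigma\subset W$ for $K$ represents $m$ times a generator of $H_2(W)$, then Corollary \ref{definite} gives
\begin{equation*}
|m|-m^2+\omega(\partial\Sigma)+p(2k-5)\leq-\chi(\Sigma).
\end{equation*}

\begin{thebibliography}{PWY26}

\bibitem[CG13]{CG}
Danny Calegari and Cameron Gordon.
\newblock Knots with small rational genus.
\newblock {\em Comment. Math. Helv.}, 88(1):85--130, 2013.

\bibitem[Eld26]{Eldridge}
Alex Eldridge.
\newblock The Ozsv\'ath-Szab\'o tau-invariant of braided satellites.
\newblock arXiv:2606.10351, 2026.

\bibitem[HL24]{Hedden-Levine}
Matthew Hedden and Adam Simon Levine.
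\newblock A surgery formula for knot Floer homology.
\newblock {\em Quantum Topol.}, 15, 2024. arXiv:1901.02488.

\bibitem[HR23a]{HR-adjunction}
Matthew Hedden and Katherine Raoux.
\newblock Knot Floer homology and relative adjunction inequalities.
\newblock {\em Selecta Math. (N.S.)}, 29, 2023. arXiv:2009.05462.

\bibitem[HR23b]{HR-rational}
Matthew Hedden and Katherine Raoux.
\newblock A 4-dimensional rational genus bound.
\newblock arXiv:2308.16853, 2023.

\bibitem[HW16]{Hom-Wu}
Jennifer Hom and Zhongtao Wu.
\newblock Four-ball genus bounds and a refinement of the Ozsv\'ath-Szab\'o tau invariant.
\newblock {\em J. Symplectic Geom.}, 14(1):305--323, 2016.

\bibitem[Liv04]{Livingston}
Charles Livingston.
\newblock Computations of the Ozsv\'ath-Szab\'o knot concordance invariant.
\newblock {\em Geom. Topol.}, 8:735--742, 2004.

\bibitem[NW14]{Ni-Wu}
Yi Ni and Zhongtao Wu.
\newblock Heegaard Floer correction terms and rational genus bounds.
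\newblock {\em Adv. Math.}, 267:360--380, 2014.

\bibitem[OS03a]{OS-absolute}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary.
\newblock {\em Adv. Math.}, 173(2):179--261, 2003.

\bibitem[OS03b]{OS-4ball}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock Knot Floer homology and the four-ball genus.
\newblock {\em Geom. Topol.}, 7:615--639, 2003.

\bibitem[OS06]{OS-triangles}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock Holomorphic triangles and invariants for smooth four-manifolds.
\newblock {\em Adv. Math.}, 202(2):326--400, 2006.

\bibitem[OS08]{OS-integer}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock Knot Floer homology and integer surgeries.
\newblock {\em Algebr. Geom. Topol.}, 8(1):101--153, 2008.

\bibitem[OS11]{OS-rational}
Peter Ozsv\'ath and Zolt\'an Szab\'o.
\newblock Knot Floer homology and rational surgeries.
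\newblock {\em Algebr. Geom. Topol.}, 11(1):1--68, 2011.

\bibitem[PWY26]{PWY}
Junghwan Park, Zhongtao Wu, and Jingling Yang.
\newblock Local knots, $\nu^+$-sharp knots, and rational slice genus.
\newblock arXiv:2603.18619, 2026.

\bibitem[Rao20]{Raoux}
Katherine Raoux.
\newblock $\tau$-invariants for knots in rational homology spheres.
\newblock {\em Algebr. Geom. Topol.}, 20, 2020. Numbering as in arXiv:1611.09415.

\bibitem[Rud83]{Rudolph}
Lee Rudolph.
\newblock Braided surfaces and Seifert ribbons for closed braids.
\newblock {\em Comment. Math. Helv.}, 58(1):1--37, 1983.

\bibitem[Sat17]{Sato}
Kouki Sato.
\newblock A full-twist inequality for the $\nu^+$-invariant.
\newblock arXiv:1706.02820, 2017.

\bibitem[VC10]{VanCott}
Cornelia Van Cott.
\newblock Ozsv\'ath-Szab\'o and Rasmussen invariants of cable knots.
\newblock {\em Algebr. Geom. Topol.}, 10(2):825--836, 2010.

\bibitem[Wu16]{Wu}
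Zhongtao Wu.
\newblock A cabling formula for the $\nu^+$ invariant.
\newblock {\em Proc. Amer. Math. Soc.}, 144(9):4089--4098, 2016.

\bibitem[WY23]{Wu-Yang}
Zhongtao Wu and Jingling Yang.
\newblock Rational genus and Heegaard Floer homology.
\newblock arXiv:2307.06807, 2023.

\bibitem[Zem15]{Zemke-graph}
Ian Zemke.
\newblock Graph cobordisms and Heegaard Floer homology.
\newblock arXiv:1512.01184, 2015.

\bibitem[Zem19]{Zemke-gradings}
Ian Zemke.
\newblock Link cobordisms and absolute gradings on link Floer homology.
\newblock {\em Quantum Topol.}, 10(2):207--323, 2019.

\end{thebibliography}

\end{document}
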